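\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title[Undecidability in nonuniform filter banks]{Undecidability in nonuniform filter banks with finite impulse response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, posed by Akkarakaran and Vaidyanathan, of describing the lists of integer decimators that admit a maximally decimated filter bank with perfect reconstruction. For filters with finite impulse response we prove that no algorithm recognizes these lists, whether or not orthonormality or real coefficients are required. For rapidly decreasing and for exponentially decreasing filters we give decidable necessary and sufficient conditions. We also show that a rational filter bank cannot always be replaced by an orthonormal one with the same decimators.
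\end{abstract}

\maketitle

\section{Introduction}

Nonuniform filter banks split a signal into channels sampled at different rates. They appear in subband coding, audio processing and wavelet theory (see e.g.\ \cite{HV89,KV93,Va93}). Mathematically, they are decompositions of $\ell^2(\Z)$ into principal shift-invariant spaces with respect to different lattices.

A \emph{filter} is a bounded function on the unit circle $\T$. We write $\phi^*=\overline\phi$ on $\T$, and $E_n\phi(z)=\frac1n\sum_{\zeta^n=1}\phi(\zeta z)$. Thus $E_n$ keeps the Fourier coefficients whose index is divisible by $n$. A \emph{list} is a sequence $\n=(n_1,\dots,n_M)$ of positive integers with $\sum 1/n_k=1$. A \emph{bank} with decimators $\n$ is a family of filters $h_k,f_k$ such that
\begin{equation}\label{eq:PR}
x=\sum_{k=1}^M f_k\,E_{n_k}(h_kx)\qquad\text{for all }x\in L^2(\T).
\end{equation}
It is \emph{orthonormal} if $h_k=f_k^*$, and \emph{real} if the filters have real Fourier coefficients. It is \emph{rational} if the filters are rational functions, and has \emph{finite impulse response} (FIR) if they are Laurent polynomials.

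Every list admits an orthonormal bank: take $f_k=\sqrt{n_k}\,1_{I_k}$, where the $I_k$ are consecutive arcs of normalized length $1/n_k$. These filters cannot be implemented, and for realizable ones there are obstructions. In a rational bank the largest decimator must be repeated \cite{HV89}, and no two decimators are coprime \cite{DV94}. In the other direction, if $\Z$ is partitioned into classes $b_k+n_k\Z$, then $f_k=z^{b_k}$ defines an orthonormal FIR bank, called a \emph{delay chain}. Akkarakaran and Vaidyanathan \cite{AV03} (see also \cite{Ak01}) found further necessary conditions. They posed the problem of finding necessary and sufficient conditions on $\n$ for the existence of a bank in a given class, such as the FIR, orthonormal or rational banks. To our knowledge the gap between the necessary and the sufficient conditions has remained open.

We first recall an idea of Tessera and Wang \cite{TW14}. If a shift-invariant space is invariant under a finer lattice, the rank of its fibers is a sum of ranks indexed by cosets. For regular generators these integers cannot jump, so they are equal, and the rank is a multiple of the index. The endpoint Sobolev version is due to Hardin, Northington and Powell \cite{HNP18}. Our first result applies this argument to a whole bank, with the rank replaced by the component of a fiber.

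Let $N$ be the least common multiple of the $n_k$, and $n_{kl}=\gcd(n_k,n_l)$. Let $W(\n)\subset\C^{2MN}$ be the algebraic set of families of functions $\xi_k,x_k\colon\Z/N\Z\to\C$ with
\[
\frac1{n_{kl}}\sum_{i=1}^{n_{kl}}(\xi_kx_l)\Big(j+\frac{iN}{n_{kl}}\Big)=1_{k=l}\qquad\text{for all }j,k,l.
\]
The shift $j\mapsto j+1$ induces an automorphism $\sigma$ of $W(\n)$.

\begin{theorem}\label{thm:regular}
Let $\n$ be a list.
\begin{enumerate}
\item There is a bank with filters in $H^{1/2}(\T)$ if and only if there is one with $C^\infty$ filters, if and only if $\sigma$ preserves a connected component of $W(\n)$. The same holds for orthonormal banks and $W(\n)\cap\{\xi_k=\overline{x_k}\}$.
\item There is a bank with real-analytic filters, i.e.\ with exponentially decreasing coefficients, if and only if $\sigma$ preserves a nonempty irreducible subvariety of $W(\n)$.
\end{enumerate}
All these conditions are decidable.
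\end{theorem}

Our main result is that no effective criterion exists for FIR banks.

\begin{theorem}\label{thm:main}
There is an algorithm which assigns to each polynomial $P$ with integer coefficients a list $\n(P)$ with the following properties.
\begin{enumerate}
\item If $P$ has an integer zero, then $\n(P)$ admits a real orthonormal FIR bank.
\item If $P$ has no integer zero, then $\n(P)$ admits no FIR bank.
\item In both cases $\n(P)$ admits a real orthonormal rational bank.
\end{enumerate}
Consequently, it is undecidable whether a list admits an FIR bank. The same is true for real, for orthonormal, and for real orthonormal FIR banks.
\end{theorem}

This settles the problem of \cite{AV03} for the FIR classes, in the sense in which Hilbert's tenth problem is settled. It also shows that some lists admit rational banks but no FIR bank. Moreover, the degree of the filters needed for a list has no computable bound, since existence in a given degree is decidable by Tarski's theorem.

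An orthonormalization procedure was proposed in \cite{DV94} in order to turn any rational bank into a rational orthonormal bank with the same decimators (see also \cite{AV03}). No such procedure can work for all lists.

\begin{theorem}\label{thm:orth}
There is a list which admits a real FIR bank but no orthonormal rational bank.
\end{theorem}

Two examples separate further classes.

\begin{proposition}\label{prop:236}
The list $(2,3,6)$ admits an orthonormal bank with $C^\infty$ filters, but no bank with real-analytic filters.
\end{proposition}

\begin{proposition}\label{prop:delay}
There is a list which admits a real orthonormal FIR bank but no delay chain.
\end{proposition}

In short, the existence problem is decidable for smooth and for analytic filters, and undecidable for polynomial ones. We leave open whether it is decidable for rational filters, and whether the condition in Theorem \ref{thm:regular}(1) can ever fail. The lists produced by our reduction are very long, and we have not tried to shorten them.

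\subsection*{Organization}
Section \ref{sec:diagrams} encodes graphs in lists. Section \ref{sec:invariance} contains a dimension count resembling the rank formula of \cite{TW14}, and a rigidity lemma. In Section \ref{sec:equations} we use them to make the channels of a bank solve prescribed equations. The theorems are proved in Section \ref{sec:main} and the propositions in Section \ref{sec:props}.

\section{Filter banks associated with weighted graphs}\label{sec:diagrams}

Throughout, $\A$ denotes either the ring of real Laurent polynomials or the ring of real rational functions without poles on $\T$. Both are principal ideal domains. For matrices, $*$ is the adjoint on $\T$. We use the Fej\'er--Riesz theorem in the following form: a real Laurent polynomial (resp.\ real rational function) which is nonnegative on $\T$ equals $\rho^*\rho$ for some $\rho$ of the same kind.

The first two lemmas are known \cite{DV94,LLS96,Va93}. We include their short proofs.

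\begin{lemma}\label{lem:complete}
Let $\Phi$ and $\Psi$ be matrices over $\A$ with $\Psi\Phi=I$. Then one can add columns to $\Phi$ and rows to $\Psi$ so as to obtain mutually inverse square matrices over $\A$. The relation $\Psi=\Phi^*$, if it holds, can be preserved.
\end{lemma}

\begin{proof}
The kernel of $\Psi$ is a free complement of the range of $\Phi$, which gives the first claim. Suppose that $\Psi=\Phi^*$. For rational functions, use the Gram--Schmidt process and normalize by the Fej\'er--Riesz theorem. Unit vectors have no poles on $\T$.

For Laurent polynomials it suffices, by induction, to complete one unit column. Up to a monomial factor it is $\varphi=c_0+\dots+c_Jz^J$ with $c_0,c_J\ne0$. If $J>0$ then $c_0\perp c_J$. With $\pi$ the orthogonal projection onto $c_J$, the unitary matrix $I-\pi+z^{-1}\pi$ lowers the degree of $\varphi$. We are reduced to a constant vector.
\end{proof}

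Given $m\ge1$, put $w=z^m$. The \emph{polyphase column} of $f$ is $(E_m(z^{-i}f))_{0\le i<m}$, and the \emph{polyphase row} of $h$ is $(E_m(z^ih))_{0\le i<m}$. We regard them as functions of $w$. They determine $f$ and $h$, and their product is $E_m(hf)$. Applying $E_q$ in the variable $w$ to this product gives $E_{mq}(hf)$.

\begin{lemma}\label{lem:bi}
For a list $\n$, condition \eqref{eq:PR} is equivalent to
\begin{equation}\label{eq:bi}
E_{n_{kl}}(h_kf_l)=1_{k=l}\qquad\text{for all }k,l.
\end{equation}
If filters in $\A$ satisfy \eqref{eq:bi} for arbitrary positive integers $n_k$, then $\sum1/n_k\le1$, and they extend to a bank over $\A$ by adding channels with decimator $N=\operatorname{lcm}(n_k)$. If $h_k=f_k^*$, this bank can be chosen orthonormal.
\end{lemma}

\begin{proof}
Take $m=N$. Let $\Phi$ consist of the polyphase columns of $z^{jn_k}f_k$, and $\Psi$ of the polyphase rows of $z^{-jn_k}h_k$, for $0\le j<N/n_k$. Since $E_n\phi=\sum_{0\le j<N/n}z^{jn}E_N(z^{-jn}\phi)$ for $n\mid N$, condition \eqref{eq:PR} reads $\Phi\Psi=I$ and \eqref{eq:bi} reads $\Psi\Phi=I$. The matrices are square when $\sum1/n_k=1$. The remaining claims follow from Lemma \ref{lem:complete}.
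\end{proof}

A \emph{diagram} $\Delta$ consists of an integer $m\geq1$, a finite graph, and an integer \emph{weight} $q_k\ge1$ at each vertex $k$. We shall attach to each vertex a column $\varphi_k$ and a row $\psi_k$ of length $m$, whose entries are functions of $w$, subject to
\begin{equation}\label{eq:edge}
E_{\gcd(q_k,q_l)}(\psi_k\varphi_l)=0\qquad\text{whenever $k$ and $l$ are adjacent.}
\end{equation}
Such data form a \emph{model over $\A$} if the entries lie in $\A$ and $\psi_k\varphi_k=1$ for all $k$. The model is \emph{orthonormal} if $\psi_k=\varphi_k^*$. They form a \emph{representation} if the entries lie in $F=\C(w)$ and $E_{q_k}(\psi_k\varphi_k)\ne0$ for all $k$.

To each pair $\{k,l\}$ of distinct non-adjacent vertices assign its own prime $\pi_{kl}$, dividing neither $m$ nor any weight. Put
\[
n_k=m\,q_k\prod_l\pi_{kl}.
\]
If $\sum1/n_k\le1$, let $\n(\Delta)$ be the list obtained by appending the appropriate number of copies of $\operatorname{lcm}(n_k)$.

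\begin{lemma}\label{lem:diagram}
\begin{enumerate}
\item If $\Delta$ has a model over $\A$, then $\n(\Delta)$ is defined and admits a bank over $\A$. The bank is orthonormal if the model is.
\item The polyphase vectors of any rational bank with decimators $\n(\Delta)$ form a representation of $\Delta$. In it, $E_{q_k}(\psi_k\varphi_k)=1$ for each vertex $k$ that is adjacent to all other vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For adjacent vertices $n_{kl}=m\gcd(q_k,q_l)$. Also $mq_k\mid n_k$, with equality if $k$ is adjacent to all other vertices. Hence (2) follows from \eqref{eq:bi}.

For (1), let $\tilde f_k,\tilde h_k$ be the filters with polyphase vectors $\varphi_k,\psi_k$, and let $\Pi$ be the product of all the $\pi_{kl}$. Choose integers $b_k$, divisible by $m$ and by all weights, with $b_k\not\equiv b_l \pmod{\pi_{kl}}$. Put
\[
f_k(z)=z^{b_k}\tilde f_k(z^\Pi),\qquad h_k(z)=z^{-b_k}\tilde h_k(z^\Pi).
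\]
Since $\Pi$ is prime to $m$ and to the weights, \eqref{eq:bi} holds for $k=l$ and for adjacent $k,l$. For the other pairs, no exponent of $h_kf_l$ is divisible by $\pi_{kl}$, which divides $n_{kl}$. Now apply Lemma \ref{lem:bi}.
\end{proof}

\section{Rational channels and additional invariance}\label{sec:invariance}

Fix a representation of a diagram, and put
\[
a_k=\psi_k\varphi_k\in F\setminus\{0\},\qquad e_k=\varphi_k\psi_k/a_k .
\]
Thus $e_k$ is an idempotent $m\times m$ matrix of rank one over $F$. If $k,l$ are adjacent and have coprime weights, then $e_ke_l=e_le_k=0$.

The line $F\varphi_k$ describes the fibers of the smallest $m\Z$-invariant space containing the channel $k$. These fibers have rank one at all but finitely many frequencies. As in the rank formula \cite[Theorem 2.1]{TW14}, the same space has rank $p$ with respect to $mp\Z$. So $p$ channels of weight $p$ fill it, and $p-1$ of them leave room in just one direction. In algebraic terms, $F$ has dimension $p$ over $F_p=\C(w^p)$, and we use this as follows.

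\begin{lemma}\label{lem:rank}
Let $p$ be a prime, and let $e=g\gamma$, where $g$ is a column and $\gamma$ a row over $F$ with $\gamma g=1$.
\begin{enumerate}
\item Let $R_1,\dots,R_{p-1}$ be pairwise adjacent vertices of weight $p$ with idempotent $e$. Let $k,l$ be vertices adjacent to all of them, with weights divisible by $p$. If $\tr(ee_k)$ and $\tr(ee_l)$ are nonzero constants, then $\gamma\varphi_k/\gamma\varphi_l\in F_p$ and $a_k/a_l\in F_p$.
\item Let $Q_0,\dots,Q_{p-1}$ be pairwise adjacent vertices of weight $p$ with idempotent $e$. Then the $\gamma\varphi_{Q_j}$ form a basis of $F$ over $F_p$. If all the ratios $a_{Q_i}/a_{Q_j}$ lie in $F_p$, then every $a_{Q_j}$ lies in $F_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $F_p$-bilinear form $(\xi,x)\mapsto E_p(\xi x)$ on $F$ is nondegenerate. In both cases write the vectors of the $i$-th vertex as $x_ig$ and $\xi_i\gamma$. The matrix $(E_p(\xi_ix_j))$ is diagonal and invertible. Hence each of the families $(x_i)$ and $(\xi_i)$ is independent over $F_p$.

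(1) The nonzero elements $\gamma\varphi_k$ and $\gamma\varphi_l$ are orthogonal to $\xi_1,\dots,\xi_{p-1}$, so they are proportional over $F_p$. The same holds for $\psi_kg$ and $\psi_lg$. We conclude from $(\psi_kg)(\gamma\varphi_k)=a_k\tr(ee_k)$ and the same identity for $l$.

(2) The first claim has been proved. Let $\zeta=e^{2\pi i/p}$. The $p\times p$ matrices
\[
\big(\xi_i(\zeta^jw)/(p\,E_pa_{Q_i})\big)_{i,j}\qquad\text{and}\qquad\big(x_i(\zeta^jw)\big)_{j,i}
\]
have product $I$. Multiplying them in the other order gives $\sum_ia_{Q_i}/E_pa_{Q_i}=p$. Under our assumption all the terms of this sum are equal, so $a_{Q_i}=E_pa_{Q_i}$.
\end{proof}

We denote coordinate vectors by $\delta_i$. The \emph{grid} on a set of coordinates is the graph whose vertices are the nonzero vectors with entries in $\{0,\pm1\}$ on these coordinates, taken up to sign. Two vertices are adjacent when they are orthogonal. The next lemma rests on the Mermin--Peres proof of the Kochen--Specker theorem \cite{Me90,Pe91}. Its idempotents form a biorthogonal representation of a graph, a notion that goes back to Haemers \cite{Ha79}.

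\begin{lemma}\label{lem:grid}
Let $m\ge4$. Let $e_v$ be idempotent $m\times m$ matrices of rank one over $F$, indexed by the grid on $m$ coordinates, with $e_ve_{v'}=0$ whenever $v\perp v'$. Then, after a change of basis of $F^m$, we have $e_v=vv^T/|v|^2$ for all $v$.
\end{lemma}

\begin{proof}
Choose the basis so that $e_{\delta_i}=\delta_i\delta_i^T$. Then the rows and columns of $e_v$ outside the support of $v$ vanish.

Consider any four coordinates, labelled $1,2,3,4$, and work in the corresponding block. The idempotents of an orthogonal basis of $\R^4$ taken from the grid add up to $I$. If a symmetric involution $S$ of $\R^4$ has such a basis of eigenvectors, put $\widehat S=\sum\pm e_v$, the signs being the eigenvalues. This does not depend on the basis, because the positive vectors of one basis and the negative vectors of another again form an orthogonal basis. We have $\widehat{-S}=-\widehat S$, and $\widehat{SS'}=\widehat S\widehat{S'}$ if $S,S'$ have a common basis of this kind.

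Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Put $X_1=X\otimes I$, $X_2=I\otimes X$, and define $Z_1,Z_2$ likewise. The following pairs have common eigenbases in the grid:
\[
\begin{array}{ll}
(Z_1,Z_2):\ \delta_1,\dots,\delta_4; & (X_1,X_2):\ (1,\pm1)\otimes(1,\pm1);\\
(Z_1,X_2):\ \delta_1\pm\delta_2,\ \delta_3\pm\delta_4; & (Z_2,X_1):\ \delta_1\pm\delta_3,\ \delta_2\pm\delta_4;\\
(Z_1Z_2,X_2X_1):\ \delta_1\pm\delta_4,\ \delta_2\pm\delta_3; & (Z_1X_2,Z_2X_1):\ (1,1,1,1)-2\delta_i.
\end{array}
\]
The identity $(Z_1X_2)(Z_2X_1)=-(Z_1Z_2)(X_2X_1)$ therefore yields $\widehat X_2\widehat Z_2=-\widehat Z_2\widehat X_2$. Since $\widehat Z_2=Z_2$, the involution $e_{\delta_1+\delta_2}-e_{\delta_1-\delta_2}$ of the block $\{1,2\}$ has zero diagonal. The labelling was arbitrary, so for all $i\ne j$ there is $t_{ij}\in F\setminus\{0\}$ with
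\[
e_{\delta_i\pm\delta_j}=\tfrac12(\delta_i\pm t_{ij}\delta_j)(\delta_i\pm t_{ij}^{-1}\delta_j)^T.
\]
Rescale the basis so that $t_{1j}=1$ for all $j$. The idempotent of $\delta_1+\delta_i+\delta_j$ annihilates those of $\delta_1-\delta_i$ and $\delta_1-\delta_j$ on both sides, so it has the required form. It also annihilates that of $\delta_i-\delta_j$, whence $t_{ij}=1$. Finally, for every $v$ the space $v^\perp$ is spanned by vectors $\delta_l$ and $\delta_i\pm\delta_j$, and this determines $e_v$.
\end{proof}

\section{Properties of the channels for a suitable diagram}\label{sec:equations}

Let $d\ge3$ and $C\ge1$ be integers. Let $\B$ be a finite set of integer matrices indexed by $\{0,\dots,d\}$, containing $C\delta_0\delta_0^T-I$ and $C\delta_1\delta_1^T-I$.

\begin{proposition}\label{prop:encode}
From these data one can compute a diagram $\Delta$ with the following properties.
\begin{enumerate}
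\item Suppose that a column $f$ and a row $h$ over $\A$, in a variable $y$, satisfy $hf=1$, $hBf=hB^Tf=0$ for all $B\in\B$, and
\[
(f_0,f_1,f_2)=C^{-1/2}(1,1,y),\qquad (h_0,h_1,h_2)=C^{-1/2}(1,1,y^{-1}).
\]
Then $\Delta$ has a model over $\A$, which is orthonormal if $h=f^*$.
\item Suppose that $\n(\Delta)$ admits a rational bank. Then there is an idempotent $e=(e_{ab})_{0\le a,b\le d}$ of rank one over $F$ such that $\tr(Be)=0$ for all $B\in\B$ and $e_{21}$ is not constant. If the bank is FIR, then $e_{ab}$ is a Laurent polynomial for all $a,b\ge1$. If the bank is orthonormal, then $e_{aa}\ge0$ a.e.\ on $\T$ for all $a$.
\end{enumerate}
\end{proposition}

The equations will come from Lemma \ref{lem:grid}. The difficulty is that an FIR bank gives polynomial matrices $a_ke_k$, whereas $e_k$ itself may have poles. We use Lemma \ref{lem:rank} to force $a_k=1$ at a few vertices, and also to make $e_{21}$ nonconstant.

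\subsection{Construction of the diagram}
Each $\pm2\delta_a\delta_b^T$ is a sum of two signed permutation matrices. Padding with pairs $S,-S$, we find an odd $J$ and signed permutation matrices $S^B_j$ with
\[
I+S_1^B+\dots+S_J^B=2B\qquad(B\in\B).
\]
Let $\R^m=H_0\oplus\dots\oplus H_J\oplus L$, where each summand is a copy of $\R^{d+1}$. The coordinates of $H_0$ are called $0,\dots,d$, and those of $L$ are called $\ell_2,\dots,\ell_{d+2}$. We also set $\ell_1=0$. Let $\alpha$ and $\beta$ be the copies in $H_1$ of the coordinates $2$ and $1$ respectively. Fix a set $K$ of four coordinates of $H_1$ containing $\alpha$ and $\beta$.

The diagram will contain the grid on all $m$ coordinates, called the \emph{main grid}. To \emph{confine} a vertex to a subspace $U\subset\R^m$ means to join it to all vertices of the main grid that are orthogonal to $U$.

\smallskip\noindent\textbf{Main vertices.} These are:
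\begin{itemize}
\item the vertices of the main grid;
\item pairwise adjacent vertices $c_1,\dots,c_d$, confined to $H_0$;
\item a vertex $D$ confined to $\{(x,x,\dots,x,0):x\in\R^{d+1}\}$;
\item for each $B\in\B$, a vertex $D_B$ confined to $\{(x,S^B_1x,\dots,S^B_Jx,0)\}$.
\end{itemize}
Join $D$ to each $D_B$, and join $D$ and the $D_B$ to each $c_i$. The weights of the main vertices are distinct primes larger than $d+2$.

\smallskip\noindent\textbf{The vertices $T_1,\dots,T_{d+2}$.} Confine $T_1$ to $H_0$ and join it to each $c_i$. For $s\ge2$ confine $T_s$ to the line through $v_s$, where
\[
v_{a+1}=\delta_a+\delta_{\ell_{a+1}}\quad(1\le a\le d),\qquad v_{d+2}=\delta_1+\dots+\delta_d+\delta_{\ell_{d+2}}.
\]
The weight of $T_s$ is the product of the weights of the main vertices that have \emph{not} been joined to it so far. Having fixed this weight, join $T_s$ to every other vertex of $\Delta$, including those defined below.

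\smallskip\noindent\textbf{Auxiliary vertices.} Let $p$ be $2$ or the weight of a main vertex. Add:
\begin{itemize}
\item pairwise adjacent vertices $Q_{p,0},\dots,Q_{p,p-1}$ of weight $p$ confined to $\R\delta_\alpha$, and a vertex $Q_p$ of weight $p$ confined to $\R\delta_\beta$;
\item for each $0\le j<p$, a new copy of the grid on $K$ with all weights $1$, each vertex being confined to the coordinate subspace of its support; its vertices $\delta_\alpha\pm\delta_\beta$ are called $G^\pm_{p,j}$;
\item for each $0\le j<p$, a \emph{link of type $[p,j]$}: $p-1$ pairwise adjacent vertices of weight $p$, confined to $\R\delta_\alpha+\R\delta_\beta$ and adjacent to $G^-_{p,j}$, $Q_{p,j}$ and $Q_p$;
\item for each $s$ with $p\mid q_{T_s}$, a \emph{link of type $(p,s)$}: $p-1$ pairwise adjacent vertices of weight $p$, confined to $\R(\delta_{\ell_s}+\delta_\alpha)$ and adjacent to $Q_{p,s}$.
\end{itemize}
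Finally, join $G^-_{2,0}$ to the vertex $\delta_\alpha+\delta_\beta$ of the main grid, and join $G^-_{2,1}$ to $D$.

\subsection{Proof of Proposition \ref{prop:encode}(1)}
Put $y=w^Y$, where $Y$ is the product of the weights of the main vertices. Note that $Y$ is odd. Put $\theta_{p,j}=w^j$ for odd $p$, and $\theta_{2,j}=y^j$.

By Lemma \ref{lem:complete}, extend $f,h$ to dual bases of $\A^{d+1}$, orthonormal if $h=f^*$. Assign the $d$ new columns and rows to $c_1,\dots,c_d$. The other columns are as follows, where $1\le i<p$ numbers the vertices of a link.
\[
\begin{array}{l|l}
\text{vertex}&\text{column}\\ \hline
v\text{ in the main grid}&v/|v|\\
D&(f,\dots,f,0)/\sqrt{J+1}\\
D_B&(f,S_1^Bf,\dots,S^B_Jf,0)/\sqrt{J+1}\\
T_1&wf\in H_0\otimes\A\\
T_s,\ s\ge2&w^sv_s/|v_s|\\
Q_{p,j}&\theta_{p,j}\delta_\alpha\\
Q_p&\delta_\beta\\
v\text{ in the grid of index }p,j&v/|v|,\text{ with coordinate $\alpha$ multiplied by }\theta_{p,j}\\
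\text{link }[p,j]&w^i(\theta_{p,j}\delta_\alpha+\delta_\beta)/\sqrt2\\
\text{link }(p,s)&w^{s+i}(\delta_{\ell_s}+\delta_\alpha)/\sqrt2
\end{array}
\]
The rows are obtained by transposing, replacing $f^T$ by $h$, and inverting the displayed monomials. Then $\psi_k\varphi_k=1$ for all $k$, and $\psi_k=\varphi_k^*$ if $h=f^*$.

We check \eqref{eq:edge}. The products vanish identically along the confinement edges, the edges of the grids, and the edges introduced at the $c_i$ or at the $G^-_{p,j}$. For the edge from $G^-_{2,1}$ to $D$ this uses $f_2=yf_1$ and $h_2=y^{-1}h_1$. Between $D$ and $D_B$ the two products are multiples of $hBf$ and $hB^Tf$, so they vanish.

Consider two distinct $Q_{p,j}$, two vertices of a link, or a vertex of a link and one of its neighbors $Q_{p,j}$ or $Q_p$. Their products are monomials whose exponents are not divisible by $p$, so $E_p$ kills them. The same holds for $T_s$ and a link of type $(p,s)$, because $f_0$ and $h_0$ are constant. The support of $T_s$ is disjoint from that of every other auxiliary vertex.

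Let $k$ be a main vertex that was not initially joined to $T_s$. Its weight $p$ divides $q_{T_s}$, and the two products have the form $w^{\pm s}\phi(y)$. Since $p\mid Y$ and $0<s<p$, they are killed by $E_p$. Lastly, for $s\ne s'$ the weight $p$ of the grid vertex $\delta_{\ell_s}+\delta_{\ell_{s'}}$ divides both $q_{T_s}$ and $q_{T_{s'}}$. The products between $T_s$ and $T_{s'}$ have the form $w^{\pm(s-s')}\phi(y)$, so $E_p$ kills them as well. \qed

\subsection{Proof of Proposition \ref{prop:encode}(2)}
Take the representation given by Lemma \ref{lem:diagram}. The main vertices have pairwise coprime weights. By Lemma \ref{lem:grid} we may change the basis of $F^m$ so that $e_v=vv^T/|v|^2$ on the main grid. This affects neither the scalars $\psi_k\varphi_l$ nor the traces of products of the $e_k$.

\smallskip\noindent\textbf{Confinement.} If $k$ is confined to $U$, then $\varphi_k$ and $\psi_k^T$ lie in $U\otimes F$. To see this, it suffices to span $U^\perp$ by vertices of the main grid whose weights are prime to $q_k$. Each $U^\perp$ above is spanned by grid vectors. All of them have weights prime to $q_k$, unless $k$ is an auxiliary vertex of weight $p$, in which case at most one fails. But then $U^\perp$ has a basis of at least two grid vectors with disjoint supports. Since $b=(b+b')-b'$, the loss of one grid vector is harmless.

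\smallskip\noindent\textbf{The equations.} Let $e$ be the identity of $H_0\otimes F$ minus $\sum_ie_{c_i}$. It is an idempotent of rank one, say $e=fh$ with $hf=1$. The edges at the $c_i$ show that $e_{T_1}=e$, and that up to nonzero scalars
\[
\varphi_D=(f,\dots,f,0),\quad\psi_D=(h,\dots,h,0),\quad\varphi_{D_B}=(f,S^B_1f,\dots,S^B_Jf,0).
\]
The edge from $D$ to $D_B$ gives $\tr(Be)=hBf=0$. In particular $e_{00}=e_{11}=1/C$. For $s\ge2$ we have $e_{T_s}=v_sv_s^T/|v_s|^2$.

If the bank is orthonormal, then $e_{aa}=\tr(e_{T_1}e_{\delta_a})$ is, for a.e.\ $w\in\T$, the trace of a product of two orthogonal projections. Hence it is nonnegative.

\smallskip\noindent\textbf{The links of type $[p,j]$.} Apply Lemma \ref{lem:grid} to the grid of index $p,j$, inside the block $K$. Its coordinate vertices already have the standard idempotents, so the change of basis is diagonal. Thus there is $\theta_{p,j}\in F\setminus\{0\}$ with
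\[
e_{G^\pm_{p,j}}=\tfrac12(\theta_{p,j}\delta_\alpha\pm\delta_\beta)(\theta_{p,j}^{-1}\delta_\alpha\pm\delta_\beta)^T.
\]
All vertices of the link $[p,j]$ have the idempotent $e_{G^+_{p,j}}$. Its products with $e_{Q_{p,j}}$ and with $e_{Q_p}$ have trace $\frac12$. Write $\varphi_{Q_{p,j}}=x_{p,j}\delta_\alpha$ and $\varphi_{Q_p}=x_p\delta_\beta$. Lemma \ref{lem:rank}(1) gives
\[
a_{Q_{p,j}}/a_{Q_p}\in F_p,\qquad x_{p,j}/(\theta_{p,j}x_p)\in F_p .
\]
By Lemma \ref{lem:rank}(2), it follows that $a_{Q_{p,j}}\in F_p$ for all $j$, and that $\theta_{2,1}/\theta_{2,0}\notin F_2$. The last two edges of the construction give $\theta_{2,0}=1$ and $f_2=\theta_{2,1}f_1$. Therefore $e_{21}=\theta_{2,1}/C$ is not constant.

\smallskip\noindent\textbf{The links of type $(p,s)$.} Their vertices have the idempotent $\frac12(\delta_{\ell_s}+\delta_\alpha)(\delta_{\ell_s}+\delta_\alpha)^T$. Its product with $e_{Q_{p,s}}$ has trace $\frac12$. Its product with $e_{T_s}$ has trace $1/(2C)$ if $s=1$, and $1/(2|v_s|^2)$ otherwise. By Lemma \ref{lem:rank}(1), $a_{T_s}\in F_p$ for every prime $p$ dividing $q_{T_s}$. This weight is squarefree, so Lemma \ref{lem:diagram}(2) yields
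\[
a_{T_s}=E_{q_{T_s}}a_{T_s}=1 .
\]
If the bank is FIR, the matrices $e_{T_s}=\varphi_{T_s}\psi_{T_s}$ therefore have Laurent polynomial entries in the original basis. Consequently
\[
\frac{e_{ab}}{4(d+1)}=\tr\big(e_{T_{a+1}}\,e_{T_1}\,e_{T_{b+1}}\,e_{T_{d+2}}\big)\qquad(1\le a,b\le d)
\]
is a Laurent polynomial. \qed

\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:regular}}
Let $\zeta=e^{2\pi i/N}$. To a family of filters associate the map $\Gamma(z)=(h_k(\zeta^jz),f_k(\zeta^jz))_{k,j}$. By Lemma \ref{lem:bi}, this identifies banks with bounded maps
\[
\Gamma\colon\T\to W(\n),\qquad\Gamma(\zeta z)=\sigma\Gamma(z).
\]
Orthonormal banks correspond to maps with values in $\{\xi_k=\overline{x_k}\}$.

(1) The argument is the same for both real algebraic sets. Number the finitely many connected components. The resulting integer-valued function $\iota$ is Lipschitz on bounded subsets, since the components are closed and disjoint. If $\Gamma\in H^{1/2}$, then $\iota\circ\Gamma$ is an integer-valued function in $H^{1/2}(\T)$. Such a function is a.e.\ constant \cite{Br02}. The corresponding component is preserved by $\sigma$.

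Conversely, an invariant component contains a semialgebraic path from some point $x$ to $\sigma x$. This path is analytic outside finitely many points, and has convergent Puiseux expansions on each side of them. Reparametrize it by functions behaving like $e^{-1/|t|}$ at these points and at both ends. It becomes $C^\infty$ and flat at the ends. Its images under the powers of $\sigma$ then fit together into a smooth $\Gamma$. The condition is decidable because the connected components of a semialgebraic set defined over $\mathbb Q$ can be computed \cite{BPR06}.

(2) Real-analytic functions on $\T$ form an integral domain. So the Zariski closure of the image of a real-analytic $\Gamma$ is irreducible, and it is $\sigma$-invariant.

Conversely, let $V$ be an invariant irreducible subvariety. Its smooth locus is a connected invariant manifold, so there is a continuous equivariant map $\Gamma_0$ from $\T$ to this locus. The Fej\'er means of $\Gamma_0$ are equivariant trigonometric polynomials converging uniformly to $\Gamma_0$. Near the image of $\Gamma_0$, the nearest-point projection onto $V$ is real-analytic and commutes with the isometry $\sigma$. Composing it with a Fej\'er mean of high order gives a real-analytic $\Gamma$.

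To decide the condition, compute the irreducible components of $W(\n)$ \cite{GTZ88}. If one of them is invariant, we are done. Otherwise every invariant irreducible subvariety lies in two distinct components. Replace $W(\n)$ by the union of the pairwise intersections of its components, and repeat. The dimension drops at each step. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $r\ge2$ be an upper bound for the degree of $P$, and let $i$ index its variables. Consider the following system in the unknowns $u,u',v_i,v_i',x_i,\varepsilon,\eta,\eta',\kappa,\lambda,t$:
\begin{equation}\label{eq:system}
\begin{gathered}
uu'=v_iv_i'=1,\qquad(1+\varepsilon)\eta=(1-\varepsilon)\eta'=1,\qquad(2+u)\kappa=1+\varepsilon\lambda,\\
\varepsilon(v_i-1)=(u-1)x_i,\qquad\varepsilon^rP(x/\varepsilon)=(u-1)t .
\end{gathered}
\end{equation}
Here $\varepsilon^rP(x/\varepsilon)$ is a homogeneous polynomial of degree $r$. The representation of an integer $\nu$ by $(u^\nu-1)/(u-1)$ follows Denef \cite{De78} and Pappas \cite{Pa85}; see \cite{PZ99} for versions in which $u$ is only known to be nonconstant. The parameter $\varepsilon$ serves to keep the solutions bounded.

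\begin{lemma}\label{lem:dioph}
\begin{enumerate}
\item If \eqref{eq:system} has a solution in $\C[w^{\pm1}]$ with $u$ nonconstant, then $P$ has an integer zero.
\item If $P$ has an integer zero, then \eqref{eq:system} has a solution in $\R[y^{\pm1}]$ with $u=y$ and all unknowns bounded by $2$ on $\T$.
\item For every $P$, it has a solution in $\R(y)$ with $u=y$ and all unknowns bounded by $2$ on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The units of $\C[w^{\pm1}]$ are the nonzero monomials. So $u=cw^k$ with $k\ne0$, and $v_i=c_iw^{k_i}$. The units $1\pm\varepsilon$ add up to $2$, so $\varepsilon$ is constant. It is nonzero because $2+u$ is not a unit.

Let $u(w_0)=1$. If $\zeta^k=1$, then $u(\zeta w_0)=1$ and hence $v_i(\zeta w_0)=1$. It follows that $k\mid k_i$. Differentiating $\varepsilon(v_i-1)=(u-1)x_i$ at $w_0$ gives $x_i(w_0)=\varepsilon k_i/k$. The last equation, evaluated at $w_0$, shows that $(k_i/k)_i$ is a zero of $P$.

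(2) Let $(\nu_i)$ be an integer zero and $0<\varepsilon<\frac12$. Take $u=y$, $v_i=y^{\nu_i}$ and $x_i=\varepsilon(y^{\nu_i}-1)/(y-1)$. Then $P(x/\varepsilon)$ is a Laurent polynomial which is independent of $\varepsilon$ and vanishes at $y=1$. So $t$ is a Laurent polynomial, and $|x_i|,|t|\le2$ on $\T$ if $\varepsilon$ is small. Choose $A$ with $2^{-A}\le\varepsilon$, and put
\[
\kappa=\tfrac12\sum_{0\le j<A}(-y/2)^j,\qquad\lambda=-(-y/2)^A/\varepsilon .
\]
The remaining unknowns are determined, and they are bounded by $2$.

(3) Take $u=y$, $u'=y^{-1}$, $\kappa=1/(2+y)$, $v_i=v_i'=\eta=\eta'=1$ and $\varepsilon=\lambda=x_i=t=0$.
\end{proof}

We now put \eqref{eq:system} in the form required by Proposition \ref{prop:encode}. The indices $0,\dots,d$ will be:
\begin{itemize}
\item the index $0$;
\item one index for each monomial $\mu$ of degree at most $r$ in the unknowns, where $1$ stands for the empty monomial and $2$ for $u$;
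\item an index $\tau^\dagger$ for each unknown $\tau$;
\item a last index $d$.
\end{itemize}
Put $C=(d+1)4^r$. Consider the linear conditions
\begin{gather}
Ce_{00}=Ce_{11}=\tr e,\qquad e_{\mu\tau,1}=e_{\mu,\tau^\dagger}\quad(\deg\mu<r),\label{eq:lin1}\\
\sum_\mu b_\mu e_{\mu,1}=0\quad\text{for each equation }\sum_\mu b_\mu\mu=0\text{ of \eqref{eq:system}}.\label{eq:lin2}
\end{gather}
Write them as $\tr(Be)=0$ for $B\in\B$, and let $\Delta$ be the diagram of Proposition \ref{prop:encode}. We set $\n(P)=\n(\Delta)$.

Take a solution over $\A$ given by part (2) or (3) of Lemma \ref{lem:dioph}. Define
\[
f_0=C^{-1/2},\qquad f_\mu=C^{-1/2}\mu,\qquad f_{\tau^\dagger}=C^{-1/2}\tau^*.
\]
The squared moduli of these entries have sum at most $1$ on $\T$. By the Fej\'er--Riesz theorem we can choose $f_d\in\A$ so that $f^*f=1$. The matrix $e=ff^*$ satisfies \eqref{eq:lin1} and \eqref{eq:lin2}. Thus $f^*Bf=0$, and on taking adjoints $f^*B^Tf=0$. By Proposition \ref{prop:encode}(1) and Lemma \ref{lem:diagram}, the list $\n(P)$ is defined and admits an orthonormal bank over $\A$. This proves assertions (1) and (3) of the theorem.

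Suppose now that $\n(P)$ admits an FIR bank, and let $e=fh$ be given by Proposition \ref{prop:encode}(2). The functions $X_\mu=f_\mu/f_1=Ce_{\mu,1}$ are Laurent polynomials, and $X_u$ is not constant. By \eqref{eq:lin1} we have $X_{\mu\tau}=X_\mu\,h_{\tau^\dagger}/h_1$. The case of the empty monomial gives $h_{\tau^\dagger}/h_1=X_\tau$, so $X_{\mu\tau}=X_\mu X_\tau$. By \eqref{eq:lin2}, the $X_\tau$ solve \eqref{eq:system}. Lemma \ref{lem:dioph}(1) shows that $P$ has an integer zero, which proves assertion (2).

No algorithm decides whether an integer polynomial has an integer zero \cite{Ma70}. The last assertions of the theorem follow. \qed

\subsection{Proof of Theorem \ref{thm:orth}}
Apply Proposition \ref{prop:encode} with $d=C=4$ and
\[
\B=\{4\delta_0\delta_0^T-I,\ 4\delta_1\delta_1^T-I,\ 4\delta_3\delta_3^T+I\}.
\]
The vectors $f=\frac12(1,1,y,1,\sqrt2)^T$ and $h=\frac12(1,1,y^{-1},-1,\sqrt2)$ satisfy the hypotheses of part (1). Hence $\n(\Delta)$ admits a real FIR bank. By part (2), an orthonormal rational bank would give an idempotent with both $e_{33}=-\frac14$ and $e_{33}\ge0$, which is absurd. \qed

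\section{Proofs of Proposition \ref{prop:236} and Proposition \ref{prop:delay}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:236}}
Since $2$ and $3$ are coprime, \eqref{eq:bi} gives $h_1f_2=0$, while neither factor vanishes identically. This is impossible for real-analytic filters.

For the existence, consider points of $W(2,3,6)$ with $\xi_k=\overline{x_k}$ and $x_k=\sqrt{n_k}\,1_{A_k}$. Start from $(A_1,A_2,A_3)=(\{0,1,2\},\{3,4\},\{5\})$. Apply a continuous rotation in the plane of the coordinates $2,5$, and then one in the plane of the coordinates $2,4$, each through a right angle. The first moves only $x_1,x_3$, and the second only $x_2,x_3$. The equations are preserved, because $5-2$ is a multiple of $6/n_{13}$ and $4-2$ is a multiple of $6/n_{23}$. Up to signs, we reach
\[
(\{5,0,1\},\{3,4\},\{2\})\qquad\text{and then}\qquad(\{5,0,1\},\{2,3\},\{4\}).
\]
The signs can be removed by varying the phases continuously. The last point is the first one shifted by one step, so Theorem \ref{thm:regular}(1) applies. \qed

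\subsection{Proof of Proposition \ref{prop:delay}}
Let $\Delta$ be the grid on $m=4$ coordinates, with all weights equal to $1$. The vectors $v/|v|$ form an orthonormal model, so $\n(\Delta)$ admits a real orthonormal FIR bank. In a delay chain, each polyphase vector has a single nonzero entry. All the $e_v$ would then be diagonal, and would commute. By Lemma \ref{lem:grid}, however, $e_{\delta_1}$ and $e_{\delta_1+\delta_2}$ do not commute. \qed

\end{document}
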